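# Estimating the smoothness of a Gaussian random field from data with unknown sites via quadratic variations of the histogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article shows that the smoothness $\nu$ of a stationary Gaussian random field on ${\mathbb R}^d$ can be estimated from one realization on a fixed domain when the sampling sites are not recorded. The data are an unordered list of values. We obtain:

(i) a consistent estimator for every $\nu>0$ and every $d$, under lattice, stratified or random sampling;

(ii) polynomial rates under random sampling when $\nu<1$ or $\nu>2d/(d+1)$, using higher-order quadratic variations of the histogram;

(iii) lower bounds, which show that our rate exponent $1/(4\nu-2)$ is optimal for Matérn processes on a line transect with $\nu>3/2$, even if the order of the sites and noisy versions of them are supplied.

In particular, $\nu$ remains estimable under location errors of any size and of unknown distribution.

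*Keywords:* fixed-domain asymptotics, Gaussian random field, location error, occupation measure, quadratic variation, smoothness estimation.

## 1. Introduction

Spatial data are often regarded as values of one realization of a Gaussian random field, whose behavior at short distances governs how well it can be interpolated; cf. [26]. Let $X$ be a stationary Gaussian random field on ${\mathbb R}^d$ with constant mean and covariance function

$$\operatorname{Cov}\{X(s),X(t)\}=\int e^{i\omega\cdot(s-t)}f(\omega)\,d\omega,\qquad C^{-1}\le(1+\|\omega\|)^{2\nu+d}f(\omega)\le C,\tag{1}$$

where $\nu>0$ and $C$ are constants. Examples are the Matérn model and, for $\nu<1$, the covariance $\exp(-c\|s-t\|^{2\nu})$. Isotropy is not required.

Our goal is to estimate the smoothness $\nu$ from $Y_i=X(t_i)$, $i=1,\ldots,n$, when the sites $t_i\in D=[0,1]^d$ are **unknown**. We do not know which sites are neighbours or, if $d=1$, how they are ordered. The data thus amount to the empirical distribution $\mu_n$ of the values, which we call the histogram.

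For equispaced data, $\nu$ can be estimated from increments; cf. [14, 16]. Loh [19] constructed higher-order quadratic variations for irregular sites on a transect, a curve or a deformed lattice. He noted that the map generating the sites need not be known, but the coordinates of the sites enter his weights. Other designs and a nugget are treated in [20, 21]. Likelihood theory is available on closed manifolds [17] and on regular grids [24]. In [2, 3] the coordinates undergo an unknown smooth deformation, while the lattice labels are kept. All of these methods compare values at sites known to be close.

Such comparisons are impossible when the location errors are much larger than the spacing, as happens when sites are displaced to protect confidentiality. This problem is studied in [6, 8, 9, 10] under specified error distributions. Gaussian displacements turn the covariance between distinct observations into a real analytic function of the reported sites, so the singularity that defines $\nu$ disappears. We know of no fixed-domain consistency theorem for $\nu$ under location errors of unknown distribution. Work on sampling at unknown sites has dealt with the reconstruction of band-limited or monotone functions; cf. [18, 23].

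This article shows that no information about the individual sites is needed. For the Matérn model the results are as follows. An exponent $\kappa^*$ means an error $O_P(n^{-\kappa})$ for every $\kappa<\kappa^*$.

| Range | Estimator | Result ||---|---|---|
| all $\nu>0$ | $\hat\nu_a$ | consistent |
| $\nu<1$ | $\hat\nu_b$ | exponent $\min(\nu/2,\,2-2\nu)/d$ |
| $\nu>2d/(d+1)$ | $\hat\nu_c$ | exponent $\min(1/2,\,\nu-1)/(2\nu-2+d)$ |

The starting point is Berman's principle that a rough Gaussian path has a smooth occupation measure; cf. [4, 11, 15]. If $\nu<1$, the squared Fourier transform of this measure has mean of order $\xi^{-d/\nu}$. For Brownian motion, the fluctuations of the associated quadratic variation were found in [7]. If $\nu>1$, the mean is of order $\xi^{-d}$ whatever $\nu$ may be. We show that $\nu$ reappears, through the order $\xi^{-(2\nu-2+d)}$, in windows of values that contain no critical value of $X$.

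Two further obstacles must be overcome. The same decay exponent can arise from one $\nu<1$ and from one $\nu>1$. Also, when $d\ge2$ and $\nu$ is close to $1$, Sard's theorem does not supply windows free of critical values.

Section 2 resolves both difficulties and proves in Theorem 2 that $\hat\nu_a$ is consistent. Section 3 introduces the quadratic variations and obtains the rate for nondifferentiable fields in Theorem 4. Section 4 treats differentiable fields in Theorem 6 and gives lower bounds in Theorem 7. The proofs are in the Appendix.

We do not prove a polynomial rate for $1\le\nu\le2d/(d+1)$, and optimality is proved only for $d=1$, $\nu>3/2$. The values are assumed free of measurement error. The results are asymptotic, and no simulations are reported.

Throughout, $\alpha=2\nu-2+d$, and $\Lambda$ is a large frequency. We write $Z\prec x$ on an event $E$ if for every $\varepsilon>0$ there is a $c>0$ such that $P(E\cap\{|Z|>\Lambda^\varepsilon x\})\le\Lambda^{-c}$ for all large $\Lambda$. This is required to hold uniformly in $n$ and in the window parameters $y,b$ defined below. Such bounds therefore hold simultaneously for any power of $\log\Lambda$ many variables. If $E$ is not mentioned, it is the whole sample space.

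## 2. Consistency using unordered values

**Condition 1.** There is a probability density $p\in C^\infty(D)$ with $\min_Dp>0$ such that the Wasserstein distance $W_1$ between $p$ and the empirical distribution of $t_1,\ldots,t_n$ is $O_P(n^{-c})$ for some $c>0$.

The density $p$ is unknown. Condition 1 covers lattices, stratified samples, independent samples from $p$, and the transect design of [19] with a smooth generating function. Define the occupation measure by

$$\mu(\cdot)=\int_D1\{X(t)\in\cdot\}\,p(t)\,dt.$$

Fix a smooth $\chi:{\mathbb R}\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. For $y\in{\mathbb R}$ and $1/\log\Lambda\le b\le1$, the *window* with centre $y$ and width $b$ is $\chi_y(x)=\chi\{(x-y)/b\}$. Write

$$\Phi_y(\xi)=\int\chi_y(x)e^{i\xi x}\,d\mu(x),\qquad\hat\Phi_y(\xi)=\frac1n\sum_{i=1}^n\chi_y(Y_i)e^{i\xi Y_i}.$$

All our estimators use $\Lambda_n=\exp\sqrt{\log n}$ and $b=1/\log\Lambda_n$. Let $y_i$ be a point of $(b/2){\mathbb Z}$ nearest to $Y_i$, and let $Y_{(1)}\le\cdots\le Y_{(n)}$ be the ordered values. Define

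$$R_n=Y_{(n)}-Y_{(n-\lceil n\Lambda_n^{-d}\rceil)},\qquad Q_n=\min_{1\le i\le n}|\hat\Phi_{y_i}(\Lambda_n)|.$$

Thus $R_n$ describes the upper edge of the histogram and $Q_n$ its smoothest window.

**Theorem 1.** *Suppose (1) and Condition 1 hold.*

(a) *If $\nu<1$, then $-\log R_n/\log\Lambda_n\to\nu$ in probability. If $\nu\ge1$, then $P\{R_n\le\Lambda_n^{-1}(\log\Lambda_n)^3\}\to1$.*

(b) *If $\nu>1$, then $-2\log Q_n/\log\Lambda_n\to\alpha$ in probability. If $\nu=1$, then $P(-2\log Q_n/\log\Lambda_n\le\alpha+\varepsilon)\to1$ for every $\varepsilon>0$.*

Part (b) rests on the following notion. For $g\in C^1(D)$, put

$$G_g(t)=\sum_{j=1}^dt^{(j)}(1-t^{(j)})\{\partial_jg(t)\}^2,$$

where $t^{(j)}$ is the $j$th coordinate of $t$. Then $G_g(t)=0$ exactly when $t$ is a critical point of $g$ restricted to the open face of $D$ containing $t$. We call $x$ a *regular value* of $g$ if $G_g(t)>0$ whenever $g(t)=x$. The regular values form an open set.

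When $\nu>1$, call the window $\chi_y$ *good* if $G_X(t)\ge b$ for all $t\in D$ with $|X(t)-y|\le3b$. For small $b$, every window centred within $b/4$ of a given compact set of regular values is good. Lemma 4 in the Appendix shows that $X$ attains a regular value almost surely for every $\nu>1$.

### 2.1. Smoothness estimation without the sites

*Step 2.1.* If $R_n>\Lambda_n^{-1}(\log\Lambda_n)^3$, set $\hat\nu_a=-\log R_n/\log\Lambda_n$.

*Step 2.2.* Otherwise, set $\hat\nu_a=\max\{1,\ 1-d/2-\log Q_n/\log\Lambda_n\}$.

The main result of this article follows at once from Theorem 1.

**Theorem 2.** *Let $d\ge1$ and $\nu>0$, and suppose (1) and Condition 1 hold. Then $\hat\nu_a\to\nu$ in probability as $n\to\infty$.*

**Remark 1.** The estimator depends only on $d$ and the unordered values. No upper bound on $\nu$ is needed. If the true sites satisfy Condition 1, Theorem 2 applies however the reported sites were produced, since they are never used.

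## 3. Higher-order quadratic variations for nondifferentiable fields

**Condition 2.** The sites are independent with a density $p$ as in Condition 1, and are independent of $X$. For some $\tau>0$,

$$f(\omega)=f_\infty(\omega)\{1+O(\|\omega\|^{-\tau})\}\quad\text{as }\|\omega\|\to\infty,$$

where $f_\infty$ is smooth, positive and homogeneous of degree $-2\nu-d$ on ${\mathbb R}^d\setminus\{0\}$.

Condition 2 implies Condition 1. The Matérn model has $\tau=2$.

Let $w\not\equiv0$ be the square of a smooth even function supported in $\{1\le|u|\le2\}$, and put $\check w(z)=\int w(u)e^{iuz}\,du$. Define

$$V_y(\Lambda)=\frac1{n(n-1)}\sum_{i\ne j}\chi_y(Y_i)\chi_y(Y_j)\,\check w\{\Lambda(Y_i-Y_j)\}.$$

Then

$$S_y(\Lambda)=E\{V_y(\Lambda)\mid X\}=\int w(u)|\Phi_y(\Lambda u)|^2\,du.$$

By Plancherel's theorem, $S_y(\Lambda)$ is the integrated square of $\chi_y\mu$ after applying a filter of width $1/\Lambda$ that annihilates all polynomials. In this sense it is a quadratic variation of infinite order along the axis of values. We drop the subscript $y$ when $\chi_y$ is replaced by $1$.

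**Theorem 3.** *Suppose (1) and Condition 2 hold with $\nu<1$. Put $\theta=\min(\nu/2,2-2\nu,\tau)$ and*

$$\Gamma=\int_Dp^2\int w(u)|u|^{-d/\nu}du\int_{{\mathbb R}^d}e^{-\sigma_\infty^2(h)/2}dh,\qquad\sigma^2_\infty(h)=2\int(1-\cos\omega\cdot h)f_\infty(\omega)\,d\omega.$$

*Then*

$$\Lambda^{d/\nu}V(\Lambda)-\Gamma\prec\Lambda^{-\theta/\nu}(1+\Lambda^{d/\nu}/n).$$

### 3.1. Estimating $\nu$ when $\nu<1$

As in [14, 16, 19], we cancel the unknown constant by comparing two scales. Let $\hat\Lambda$ be the largest power of $2$ not exceeding $n^{\hat\nu_a/d}$, and define

$$\hat\nu_b=\frac d{\log_2|V(\hat\Lambda)/V(2\hat\Lambda)|}.$$

**Theorem 4.** *Under the conditions of Theorem 3, $\hat\nu_b-\nu=O_P(n^{-\kappa})$ for every $\kappa<\min(\nu/2,2-2\nu,\tau)/d$.*

**Remark 2.** If $X$ is isotropic, then $\sigma_\infty^2(h)=\beta\|h\|^{2\nu}$, and $\Gamma$ is proportional to $\beta^{-d/(2\nu)}$. When $\int p^2$ is known, solving $\hat\Lambda^{d/\hat\nu_b}V(\hat\Lambda)=\Gamma$ for $\beta$, with $\hat\nu_b$ in place of $\nu$, estimates the microergodic parameter $\beta$ with the same exponent.

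## 4. Higher-order quadratic variations for differentiable fields

For $\nu>1$ the limit of the quadratic variation is random. On the event that $\chi_y$ is good, define

$$\Gamma_y=(2\pi)^d\int w(u)|u|^{-\alpha}du\int_D\chi_y\{X(t)\}^2p(t)^2f_\infty\{\nabla X(t)\}\,dt.$$

**Theorem 5.** *Suppose (1) and Condition 2 hold with $\nu>1$, and put $\theta=\min(1/2,\nu-1,\tau)$. On the event that $\chi_y$ is good,*

$$\Lambda^\alpha V_y(\Lambda)-\Gamma_y\prec\Lambda^{-\theta}(1+\Lambda^\alpha/n).$$

### 4.1. Estimating $\nu$ when $\nu>2d/(d+1)$

*Step 4.1.* Let $\tilde\Lambda$ be the largest power of $2$ not exceeding $n^{1/\hat\alpha}$, where $\hat\alpha=2\max(\hat\nu_a,1)-2+d$.

*Step 4.2.* For $i=1,\ldots,n$, compute $\hat\nu_i=1-d/2+\frac12\log_2|V_{y_i}(\tilde\Lambda)/V_{y_i}(2\tilde\Lambda)|$.

*Step 4.3.* Let $\hat\nu_c$ be a median of $\hat\nu_1,\ldots,\hat\nu_n$.

**Theorem 6.** *Suppose (1) and Condition 2 hold with $\nu>2d/(d+1)$. Then $\hat\nu_c-\nu=O_P(n^{-\kappa})$ for every*

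$$\kappa<\frac{\min(1/2,\nu-1,\tau)}{2\nu-2+d}.$$

In the ranges covered by Theorems 4 and 6, $\hat\nu_a$ indicates which of the two estimators to use, with probability tending to $1$.

### 4.2. Lower bounds

Let $P_\nu$ refer to a centred Matérn field with $f=f_\nu=(1+\|\omega\|^2)^{-\nu-d/2}$, observed at independent uniform sites.

**Theorem 7.** *Fix $\nu_0>3/2$. Put $\lambda=1/(2\nu_0-1)$ if $d=1$, and $\lambda=2/(2\nu_0+d)$ if $d\ge2$. Suppose that, besides $Y_i$, we observe $W_i=t_i+s_nU_i$, where $s_n\ge n^{-\lambda}$ and the $U_i$ are independent standard normal vectors, independent of $X$ and the sites. If $d=1$, suppose that the order of the sites is also observed. There is a $c_0>0$ such that, for every $\kappa>d\lambda/2$ and all estimators $\tilde\nu_n$,*

$$\liminf_{n\to\infty}\ \max_{\nu\in\{\nu_0,\ \nu_0+2n^{-\kappa}\}}P_\nu(|\tilde\nu_n-\nu|\ge n^{-\kappa})\ge c_0.$$

**Remark 3.** For $d=1$, Theorems 6 and 7 give the same exponent $1/(4\nu_0-2)$. Theorem 6 also holds under $P_{\nu_n}$ with $\nu_n\to\nu_0$, as explained at the end of its proof, so this is the local minimax exponent. Thus, once the location errors have size $n^{-1/(2\nu_0-1)}$, the reported sites can be discarded without changing the exponent. For $d\ge2$ the bounds do not match, although both are of order $1/\nu_0$ for large $\nu_0$.

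## Appendix

We take $EX=0$ without loss of generality. The letters $c,C$ denote positive constants. We write $x\lesssim x'$ if $x\le C(\log\Lambda)^Cx'$. A quantity is *negligible* if it is $O(\Lambda^{-N})$, where $N$ may be taken as large as we please. Put $\bar X=\max_DX$.

We use the following standard facts; cf. [1, 5]. By (1), the Cameron–Martin space $H$ of $X$ is the Sobolev space of order $\nu+d/2$ on ${\mathbb R}^d$, with an equivalent norm. For $h\in H$, the law of $X+h$ has density $\exp\{\zeta_h(X)-\|h\|_H^2/2\}$ with respect to the law of $X$. Here $\zeta_h(X)\sim N(0,\|h\|_H^2)$ and $\zeta_h(X+g)=\zeta_h(X)+\langle g,h\rangle_H$ for $g\in H$. Moreover,

$$\Big\{\sum_l\xi_lh(s_l)\Big\}^2\le\|h\|_H^2\operatorname{Var}\Big\{\sum_l\xi_lX(s_l)\Big\}.\tag{2}$$

Let $\psi\in C_c^\infty({\mathbb R}^d)$, $0<r\le\sqrt d$ and $h_k=r^\nu\psi\{(\cdot-s_k)/r\}$. If the $h_k$ have disjoint supports, then

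$$\Big\|\sum_kc_kh_k\Big\|_H^2\le C\sum_kc_k^2.\tag{3}$$

Indeed, the squared Sobolev norm of integer order $m\geq0$ is at most $Cr^{2\nu+d-2m}\sum c_k^2$, and (3) follows by interpolation.

If $\mathcal N$ is a measurable seminorm with $\mathcal N(X)<\infty$ and $\mathcal N(g)\le s\|g\|_H$ on $H$, the Borell–TIS inequality gives $P\{\mathcal N(X)>E\mathcal N(X)+x\}\le e^{-x^2/(2s^2)}$. By Dudley's entropy bound, the Hölder norm $\|X\|_{C^\gamma(D)}$ is finite for $\gamma<\nu$. For $\nu\ge1$, so is

$$\sup_{s,t\in D}\frac{|X(s)-X(t)|}{\|s-t\|\log(e+1/\|s-t\|)}.\tag{4}$$

Each of these quantities exceeds $\log\Lambda$ with negligible probability.

The first lemma is in the spirit of Molchan's use of the location of the maximum [22].

**Lemma 1.** *For every $\varepsilon>0$, $E\mu[\bar X-r^\nu,\infty)\le C_\varepsilon r^{d-\varepsilon}$ for $0<r\le1$.*

*Proof.* Fix $s\in[0,r)^d$, and let $s_1,\ldots,s_m$ be the points of $(s+r{\mathbb Z}^d)\cap D$. Let $E_k$ be the set of functions whose maximum over these points is attained only at $s_k$. By (3), there are bumps $h_k$ of bounded $H$-norm with $h_k(s_k)=2r^\nu$ and $h_k(s_l)=0$ for $l\ne k$.

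If $X(s_k)\ge\bar X-r^\nu$, then $X+h_k\in E_k$. The Cameron–Martin formula and Hölder's inequality give $P(X+h_k\in E_k)\le C_\varepsilon P(X\in E_k)^{1-\varepsilon/d}$, where we may assume $\varepsilon<d$. The sets $E_k$ are disjoint, so concavity gives

$$\sum_kP\{X(s_k)\ge\bar X-r^\nu\}\le C_\varepsilon m^{\varepsilon/d}\le C_\varepsilon'r^{-\varepsilon}.$$

Integrate over $s$ and use the boundedness of $p$. ∎

**Lemma 2.** *Let $\nu\ge1$. On the event that $X(D)$ meets $[y-b/4,y+b/4]$, we have $1/|\Phi_y(\Lambda)|\prec\Lambda^{\alpha/2}$.*

*Proof.* Fix $\varepsilon>0$ and put $1/r=\lfloor\Lambda^{1+\varepsilon}\rfloor$. Partition $D$ into cubes of side $r$ with centres $s_k$. Let $h_k$ be as in (3), with a nonzero $\psi\ge0$ supported in $(-1/2,1/2)^d$ and scaled so that $C=1$. By (2) and (3), $\operatorname{Cov}\{X(s),X(t)\}-\sum_kh_k(s)h_k(t)$ is nonnegative definite. We may therefore write

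$$X=X^\circ+\sum_kZ_kh_k,$$

where the $Z_k$ are independent standard normal variables, independent of $X^\circ$.

Put $K=\{k:|X^\circ(s_k)-y|\le b/3\}$. Apart from an event of negligible probability, both $\max|Z_k|$ and (4) are at most $\log\Lambda$. On the event in the lemma, it then follows that $X^\circ$ oscillates by $\lesssim r$ on each cube and that $\#K\gtrsim r^{-d}$. Condition on an $X^\circ$ with these two properties.

Regard $\Phi_y(\Lambda)$ as a function of $(z_k)$ on the box $\max|z_k|\le\log\Lambda$. For $k\in K$, the window equals $1$ at all values taken on the $k$th cube. Since $\Lambda r\asymp\Lambda^{-\varepsilon}$, we have uniformly on the box

$$\frac{\partial\Phi_y(\Lambda)}{\partial z_k}=i\Lambda e^{i\Lambda X^\circ(s_k)}\{1+o(1)\}\int h_kp,\qquad k\in K.$$

Hence either the real or the imaginary part of $\Phi_y(\Lambda)$, call it $F$, has the following property. For at least half of the $k\in K$, the derivative $\partial F/\partial z_k$ has constant sign and modulus at least $c\Lambda r^{\nu+d}$ on the box.

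Let $e$ be the unit vector supported on those $k$, with entries of equal modulus and matching signs. The derivative of $F$ along $e$ is $\gtrsim\Lambda r^{\nu+d/2}$. A line parallel to $e$ meets the box in an interval, and $e\cdot Z$ is standard normal and independent of the component of $Z$ orthogonal to $e$. The conditional probability that $Z$ lies in the box and $|F|\le\Lambda^{1-\varepsilon}r^{\nu+d/2}$ is therefore $\lesssim\Lambda^{-\varepsilon}$. Finally, $\Lambda r^{\nu+d/2}\asymp\Lambda^{-\alpha/2-\varepsilon(\nu+d/2)}$, and $\varepsilon$ is arbitrary. ∎

**Lemma 3.** *If $\nu>2d/(d+1)$, then almost surely $\mu$-almost every value is regular for $X$.*

*Proof.* Choose $2d/(d+1)<\gamma<\min(\nu,2)$, and work on the event $\|X\|_{C^\gamma(D)}\le C$. Cover a face of dimension $k\ge1$ by $O(r^{-k})$ cubes of side $r$.

Suppose a cube contains a critical point of $X$ restricted to the face. Then the tangential gradient at its centre is $O(r^{\gamma-1})$, which has probability $O(r^{k(\gamma-1)})$. The image of such a cube has length $O(r^\gamma)$. The expected measure of the critical values is thus $O(r^{\gamma(k+1)-2k})$, which tends to $0$ with $r$. The vertices contribute finitely many values.

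Letting $C\to\infty$ shows that the nonregular values are almost surely Lebesgue null. Since $\nabla X\ne0$ almost everywhere, $\mu$ is absolutely continuous, and the lemma follows. ∎

**Lemma 4.** *If $\nu>1$, then almost surely $X(D)$ contains a regular value of $X$.*

*Proof.* By Lemma 3 we may assume $1<\nu<2$. Let $E\subset C^1(D)$ be the set of functions that attain no regular value. An attained regular value is interior to the range, and it remains attained and regular under small $C^1$ perturbations. So $E$ is closed. We shall move $X$ out of $E$ by adding a small bump at its maximum.

Let $x$ be the lexicographically first maximiser of $X$ on $D$. For $r=2^{-j}$, obtain $z_j$ by rounding each coordinate of $x$ to the nearest multiple of $r$, rounding ties upwards. Let $\psi$ be smooth, equal to $1$ on $[0,d]$ and to $0$ on $[2d,\infty)$, with $\psi'<0$ in between. For a grid point $z$, put

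$$h_{j,z}=r^\nu\psi(\|\cdot-z\|/r),\qquad m_{j,z}(X)=r^{1-\nu}\sup_{s,t\in B(z,2dr)}\|\nabla X(s)-\nabla X(t)\|,$$

and write $\zeta_{j,z}=\zeta_{h_{j,z}}$.

*Step 1: a typical scale.* For a fixed sequence $(z_j)_{J<j\le2J}$, consider the seminorm given by

$$\mathcal N^2=\sum_{J<j\le2J}(m_{j,z_j}^2+\zeta_{j,z_j}^2).$$

Dudley's bound and (3) give $E\mathcal N(X)^2\le CJ$. We claim that $\mathcal N(g)\le C\|g\|_H$ for $g\in H$.

Let $e_l$ be the $H$-norm of the $l$th dyadic frequency block of $g$. By the Cauchy–Schwarz inequality, this block has first and second derivatives bounded by $C2^{l(1-\nu)}e_l$ and $C2^{l(2-\nu)}e_l$. Hence

$$m_{j,z}(g)\le C\sum_l2^{-|l-j|\min(\nu-1,\,2-\nu)}e_l,$$

and $\sum_jm_{j,z_j}(g)^2\le C\|g\|_H^2$. Taking Fourier transforms and using (1) also gives $|\langle h_{j,z},h_{l,z'}\rangle_H|\le C2^{-|j-l|(\nu+d)}$. By Schur's test, $\sum_j\langle g,h_{j,z_j}\rangle_H^2\le C\|g\|_H^2$. This proves the claim.

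The sequence obtained from $x$ has at most $(2^{2J+1}+1)^d$ possible values. The Borell–TIS inequality and a union bound show that $\mathcal N(X)^2\le CJ$ for this sequence, with probability tending to $1$ as $J\to\infty$.

Fix $\delta>0$. Averaging over $j$ gives a constant $Q$ and arbitrarily large nonrandom $j$ for which the following event $\Omega_j$ has probability at least $1-\delta$:

- $m_{j,z_j}(X)\le Q$ and $|\zeta_{j,z_j}(X)|\le Q$;
- $x$ is at distance more than $3dr$ from every facet of $D$ that does not contain it.

*Step 2: the bump creates a regular value.* Put $z=z_j$ and $X^+=X+ah_{j,z}$, where $a$ is a large constant depending on $Q$. We have $X^+(x)=\bar X+ar^\nu$, whereas $X^+\le\bar X$ outside $B(z,2dr)$. Thus all maximisers of $X^+$ lie in this ball, and for large $j$ the value $\bar X+ar^\nu/2$ is attained. We show that this value is regular on $\Omega_j$.

Let $t\in D$ be a point where it is attained, and put $s=\|t-z\|/r$. Then

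$$0\le\bar X-X(t)=ar^\nu\{\psi(s)-1/2\},$$

so that $\|t-z\|\le2dr$ and $\|t-x\|\le3dr$. Every facet containing $t$ therefore contains $x$, and hence $z$. Consequently $z-t$ is tangent to the face containing $t$.

Since $x$ is a maximiser, $\nabla X(x)\cdot(z-x)=0$. Using $m_{j,z}(X)\le Q$ twice,

$$(z-t)\cdot\nabla X(t)\ge(x-t)\cdot\nabla X(x)-2dQr^\nu\ge\bar X-X(t)-5dQr^\nu.$$

It follows that

$$(z-t)\cdot\nabla X^+(t)\ge r^\nu\big[a\{\psi(s)-1/2+s|\psi'(s)|\}-5dQ\big].$$

The expression in braces has a positive minimum on $\{s:\psi(s)\ge1/2\}$. For large $a$ the right-hand side is positive, and so $G_{X^+}(t)>0$. Thus $X^+\notin E$ on $\Omega_j$.

*Step 3: change of measure.* Let $M_z$ be the set of functions whose maximisers all lie in $B(z,2dr)$. Each function belongs to at most $C$ of the sets $M_z$. On $\Omega_j\cap\{z_j=z\}$ we have $X^+\in M_z$ and $\zeta_{j,z}(X^+)\le Q+Ca$. For any Borel set $F\subset C^1(D)$, the Cameron–Martin formula now gives

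$$P(\Omega_j,\ X^+\in F)\le e^{a(Q+Ca)}\sum_zP(X\in F\cap M_z)\le C'P(X\in F),$$

where $C'$ does not depend on $j$.

Let $E^\varepsilon$ be the $\varepsilon$-neighbourhood of $E$. Since $\|X^+-X\|_{C^1}\le Car^{\nu-1}$, for large $j$ we have $X^+\in E^\varepsilon\setminus E$ on $\Omega_j\cap\{X\in E\}$. Hence

$$P(X\in E)\le\delta+C'P(X\in E^\varepsilon\setminus E).$$

As $E$ is closed, letting $\varepsilon\to0$ and then $\delta\to0$ proves the lemma. ∎

For the next lemma let $\nu>1$, fix $0<\eta<1-1/\nu$, and put $L=\Lambda^{1-\eta}$. Write $X=A+B$, where $A$ and $B$ are independent with spectral densities $f1\{\|\omega\|\le L\}$ and $f_B=f1\{\|\omega\|>L\}$. Define

$$Z(\xi)=i\xi\int_D\chi_y(A)\,p\,e^{i\xi A}B\,dt.$$

**Lemma 5.** *There is an event $\mathcal G$, determined by $A$, such that the probability that $\chi_y$ is good and $\mathcal G$ fails is negligible. On $\mathcal G$, uniformly for $\Lambda\le|\xi|\le2\Lambda$,*

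$$E\{|Z(\xi)|^2\mid A\}\lesssim\Lambda^{-\alpha},\qquad E\{|\Phi_y(\xi)-Z(\xi)|^2\mid A\}\lesssim\Lambda^{-\alpha}(\Lambda^2L^{-2\nu}+\Lambda^{-2}).$$

*In particular, $\Phi_y(\Lambda)\prec\Lambda^{-\alpha/2}$ on the event that $\chi_y$ is good.*

*Proof.* Fix $0<\gamma<\min(\nu-1,1)$ and a large integer $m$. Let $\mathcal G$ be the event that

$$\|A\|_{C^{1+\gamma}(D)}\le\log\Lambda,\qquad\sup_D\|\nabla^kA\|\le(\log\Lambda)^2\max(1,L^{k-\nu})\quad(1\le k\le m),$$

and that $G_A\ge b/2$ wherever $|A-y|\le2b$. By the Dudley and Borell–TIS inequalities, the displayed bounds fail with negligible probability. The same holds for

$$\|B\|_{C^1(D)}\le(\log\Lambda)^2L^{1-\nu}.\tag{5}$$

The assertion about $\mathcal G$ follows. From now on we work on $\mathcal G$.

Put $\Lambda_0=\Lambda(\log\Lambda)^{-5}$, and let $q=\chi_y^{(l)}(A)p$ for a fixed $l\ge0$. We claim that

$$\int_Dq\,e^{i(\xi A+\omega\cdot t)}\,dt\quad\text{is negligible, uniformly for }\|\omega\|\le2\Lambda_0.\tag{6}$$

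Let $\Psi=\xi A+\omega\cdot t$, and let $U$ be the vector field with components $t^{(j)}(1-t^{(j)})\partial_jA$. On the support of $q$,

$$|U\cdot\nabla\Psi|=|\xi G_A+U\cdot\omega|\ge\Lambda b/4.$$

Integrate by parts repeatedly, using $e^{i\Psi}=(iU\cdot\nabla\Psi)^{-1}U\cdot\nabla e^{i\Psi}$. No boundary terms arise, because the normal component of $U$ vanishes on $\partial D$. The derivatives of order $k$ of $q$ and of $\Lambda U/(U\cdot\nabla\Psi)$ are $\lesssim L^k$. Each integration thus gains a factor $\lesssim L/\Lambda=\Lambda^{-\eta}$, which proves (6) when $m$ is large.

Put $v=\operatorname{Var}B(t)\le CL^{-2\nu}$. The Hermite expansion shows that the stationary field $B^k$ has spectral density

$$\sum_{l=1}^kc_{k,l}v^{k-l}f_B^{*l},$$

with constants $c_{k,l}\ge0$. If $l$ frequencies sum to $\omega$, one of them has norm at least $\|\omega\|/l$. Hence this density is $\lesssim v^{k-1}\Lambda^{-2\nu-d}$ for $\|\omega\|>\Lambda_0$. Use (6) for the mean of $B^k$ and for the low frequencies, and Plancherel's theorem for the rest. This gives

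$$E\Big\{\Big|\int_Dq\,e^{i\xi A}B^k\,dt\Big|^2\Bigm|A\Big\}\lesssim v^{k-1}\Lambda^{-2\nu-d}+\text{negligible},\qquad k\ge1.\tag{7}$$

Now let $g(x)=\chi_y(x)e^{i\xi x}$, and expand $g(A+B)$ in powers of $B$ in the formula $\Phi_y(\xi)=\int_Dg(A+B)p$. As $\Lambda^2L^{-2\nu}$ is a negative power of $\Lambda$, a Taylor remainder of sufficiently high order has negligible second moment.

The term of order $0$ is negligible by (6). By (7), the term of order $k\ge1$ has conditional second moment $\lesssim\Lambda^{-\alpha}(\Lambda^2L^{-2\nu})^{k-1}$. The term of order $1$ is $Z(\xi)$ plus a term containing $\chi_y'$, whose conditional second moment is $\lesssim\Lambda^{-\alpha-2}$. The lemma follows, the last statement by Markov's inequality. ∎

**Proof of Theorem 1.** Write $\Lambda=\Lambda_n$. Since $X$ is Hölder continuous, Condition 1 gives $W_1(\mu_n,\mu)=O_P(n^{-c})$. Thus, for every fixed $N$, with probability tending to $1$,

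$$\Big|\int g\,d\mu_n-\int g\,d\mu\Big|\le\Lambda^{-N}\operatorname{Lip}(g)\quad\text{for all Lipschitz }g.\tag{8}$$

A ball of radius $\rho\le 1$, centred in $D$ and containing no site, forces the distance in Condition 1 to be at least $c\rho^{d+1}$. So every point of $D$ is within $O_P(n^{-c})$ of a site, and $\bar X-Y_{(n)}=O_P(\Lambda^{-N})$.

(a) Fix $\varepsilon>0$. Put $e=\Lambda^{-\nu+\varepsilon}$ if $\nu<1$, and $e=\Lambda^{-1}(\log\Lambda)^3/2$ if $\nu\ge1$. With probability tending to $1$, $X\ge\bar X-e$ at all points of $D$ within $\Lambda^{-1}\log\Lambda$ of a maximiser. Then $\mu[\bar X-e,\infty)\ge c\Lambda^{-d}(\log\Lambda)^d$. By (8), $\mu_n[\bar X-2e,\infty)>2\Lambda^{-d}$, and hence $R_n\le2e$.

For the reverse bound when $\nu<1$, put $r=\Lambda^{-1-\varepsilon}$. Lemma 1 gives $\mu[\bar X-r^\nu,\infty)=o_P(\Lambda^{-d})$. By (8), $\mu_n[\bar X-r^\nu/2,\infty)=o_P(\Lambda^{-d})$ as well. Therefore $R_n\ge r^\nu/4$ with probability tending to $1$.

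(b) By (8), we may replace $\hat\Phi$ by $\Phi$. With probability tending to $1$, every $y_i$ is one of the $O(\log^2\Lambda)$ points of $(b/2){\mathbb Z}$ in $[-\log\Lambda,\log\Lambda]$. Lemma 2 and a union bound give $P(Q_n\ge\Lambda^{-\alpha/2-\varepsilon})\to1$ for $\nu\ge1$.

Now let $\nu>1$. By Lemma 4, there is almost surely a closed ball in $D$ on which $X$ takes only regular values. With probability tending to $1$, this ball contains a site $t_i$ and the window $\chi_{y_i}$ is good. Lemma 5 and the same union bound give $P(Q_n\le\Lambda^{-\alpha/2+\varepsilon})\to1$. ∎

The next two proofs use Hoeffding's variance formula for U-statistics. If $h$ is the kernel of $V_y(\Lambda)$, then

$$\operatorname{Var}\{V_y(\Lambda)\mid X\}\le\frac{4J_1}n+\frac{4J_2}{n^2},\quad J_1=\int\Big(\int h\,d\mu\Big)^2d\mu,\quad J_2=\iint h^2\,d\mu\,d\mu.\tag{9}$$

**Proof of Theorem 3.** Put $r=\Lambda^{-1/\nu}$ and $\rho=r(\log\Lambda)^{1/\nu}$. We use a form of local nondeterminism; cf. [11]. Suppose $a\le\sqrt d$ and all those $s_l$ which lie in $B(x,a)$ in fact lie in $B(x,a/2)$. Applying (2) and (3) to a bump that is constant on the smaller ball gives

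$$\operatorname{Var}\Big\{\sum_l\xi_lX(s_l)\Big\}\ge ca^{2\nu}\Big(\sum_{s_l\in B(x,a)}\xi_l\Big)^2.\tag{10}$$

Call two points *close* if they are within distance $\rho$. By (10), $E\exp\{i\sum\xi_lX(s_l)\}$ is negligible whenever some $s_l$ with $|\xi_l|\ge\Lambda$ is close to no other point.

*The mean.* Let $\sigma^2(h)=\operatorname{Var}\{X(h)-X(0)\}$. By Condition 2,

$$\sigma^2(h)=\sigma_\infty^2(h)+O(\|h\|^{2\nu+\tau'})\quad\text{for every }0<\tau'<\min(\tau,2-2\nu).$$

Extending $p$ by zero, we have $\int p(t)p(t+h)\,dt=\int p^2+O(\|h\|)$. In the identity

$$E|\Phi(\xi)|^2=\iint p(t)p(t+h)e^{-\xi^2\sigma^2(h)/2}\,dt\,dh,$$

the region $\|h\|>\rho$ contributes negligibly. Rescaling $h$ gives

$$|\Lambda^{d/\nu}ES(\Lambda)-\Gamma|\lesssim r^{\tau'}+r.\tag{11}$$

*The variance of $S$.* Write $\xi=\Lambda u$, $\xi'=\Lambda u'$, $\Delta=X(s)-X(t)$ and $\Delta'=X(s')-X(t')$. Then $\operatorname{Var}S(\Lambda)$ is the integral of

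$$Ee^{i(\xi\Delta+\xi'\Delta')}-Ee^{i\xi\Delta}\,Ee^{i\xi'\Delta'}\tag{12}$$

against $w(u)w(u')p(s)p(t)p(s')p(t')$. Both terms are negligible unless each of the four points is close to another. Configurations of diameter at most $10\rho$ contribute $\lesssim r^{3d}$. The others consist of two close pairs at distance at least $8\rho$.

Suppose first that the pairs are $\{s,t\}$ and $\{s',t'\}$. Put $k=\operatorname{Cov}(\Delta,\Delta')$. Since $w$ is even, we may average (12) over the sign of $\xi'$. The average is

$$e^{-(\xi^2E\Delta^2+\xi'^2E\Delta'^2)/2}\{\cosh(\xi\xi'k)-1\}\le(\xi\xi'k)^2/2.$$

Fix $s-t$ and $s'-t'$. By Plancherel's theorem, the integral of $k^2$ over $t-t'\in{\mathbb R}^d$ is at most

$$C\int\min(1,\rho\|\omega\|)^4f(\omega)^2\,d\omega\lesssim r^{4\nu+d}+r^4.$$

These configurations contribute $\lesssim r^{2d}(r^d+r^{4-4\nu})$.

For either of the other pairings, the second term of (12) is negligible. By (10) with $x=s$ and $a=\|s-t\|/2$, the first term is at most $\exp\{-c(\xi\pm\xi')^2\|s-t\|^{2\nu}\}$. Its integral over $u'$ is at most $C\Lambda^{-1}\|s-t\|^{-\nu}$, which is integrable because $\nu<d$. These configurations contribute $\lesssim r^{2d}\Lambda^{-1}$. Since $r^d\le\Lambda^{-1}$, we obtain

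$$\operatorname{Var}S(\Lambda)\lesssim r^{2d}(\Lambda^{-1}+r^{4-4\nu}).\tag{13}$$

*The sampling error.* The density of $X(s)-X(t)$ is at most $C\|s-t\|^{-\nu}$, so $EJ_2\le C\Lambda^{-1}$. Next, $EJ_1$ is the integral of

$$E\exp[i\xi\{X(t)-X(s)\}+i\xi'\{X(t)-X(s')\}]$$

against $w(u)w(u')p(t)p(s)p(s')$. Up to a negligible term, either the three points have diameter at most $10\rho$, or $s,s'$ are close and $\|s-t\|\ge8\rho$. Using (10) as above gives $EJ_1\lesssim r^{2d}+r^d\Lambda^{-1}$. By (9),

$$E\{V(\Lambda)-S(\Lambda)\}^2\lesssim\Lambda^{-1}(r^d/n+n^{-2}).$$

Combining this with (11), (13) and Markov's inequality proves the theorem. ∎

**Proof of Theorem 4.** Fix a small $\varepsilon>0$. By Theorem 2, with probability tending to $1$, $\hat\Lambda$ and $2\hat\Lambda$ are among the $O(\log n)$ powers of $2$ in $[n^{\nu/d-\varepsilon},n^{\nu/d+\varepsilon}]$. Applying Theorem 3 to all of these gives

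$$V(\hat\Lambda)/V(2\hat\Lambda)=2^{d/\nu}+O_P(n^{-\theta/d+C\varepsilon}).$$

As $\varepsilon$ is arbitrary, the result follows. ∎

**Proof of Theorem 5.** We use the notation of Lemma 5 and work on $\mathcal G$. Put $S_Z=\int w(u)|Z(\Lambda u)|^2du$. By Lemma 5 and the Cauchy–Schwarz inequality,

$$S_y(\Lambda)-S_Z\prec\Lambda^{-\alpha}(\Lambda^{1-\nu+\nu\eta}+\Lambda^{-1}).\tag{14}$$

*The conditional mean of $S_Z$.* Put $q=\chi_y(A)p$ and $g=1_Dqe^{i\xi A}$. Then

$$E\{|Z(\xi)|^2\mid A\}=\xi^2\int f_B(\omega)\Big|\int g(t)e^{i\omega\cdot t}dt\Big|^2d\omega.$$

Let $F(\omega)=f_\infty(\omega)\phi(\omega/\Lambda_0)$, where $\phi$ is smooth and radial, vanishes on $B(0,1)$ and equals $1$ outside $B(0,2)$. By (6), Condition 2 and Plancherel's theorem, replacing $f_B$ by $F$ changes the integral by $\lesssim\Lambda^{-2\nu-d-\tau}$. The new integral is

$$\iint K_F(h)\,g(t+h)\overline{g(t)}\,dt\,dh,\qquad K_F(h)=\int e^{i\omega\cdot h}F(\omega)\,d\omega.$$

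All derivatives of $f_\infty\phi$ are integrable. Scaling therefore gives $\int|K_F(h)|\,\|h\|^jdh\lesssim\Lambda^{-2\nu-d-j}$ for each $j\ge0$.

If $t,t+h\in D$, then

$$\big|g(t+h)\overline{g(t)}-q(t)^2e^{i\xi\nabla A(t)\cdot h}\big|\lesssim\|h\|+\Lambda\max(1,L^{2-\nu})\|h\|^2.$$

The set of $t\in D$ with $t+h\notin D$ has measure $O(\|h\|)$. Thus the new integral equals $(2\pi)^d\int_Dq^2F(\xi\nabla A)\,dt$, with an error $\lesssim\Lambda^{-2\nu-d-\min(1,\nu-1)}$.

On the support of $q$ we have $\|\nabla A\|^2\ge4G_A\ge2b$, so $F(\xi\nabla A)=|\xi|^{-2\nu-d}f_\infty(\nabla A)$. By (5), replacing $A$ by $X$ in $\int_Dq^2f_\infty(\nabla A)$ costs $\lesssim L^{1-\nu}$. Hence, on the event that $\chi_y$ is good,

$$\Lambda^\alpha E(S_Z\mid A)-\Gamma_y\prec\Lambda^{-\min(1,\tau)}+L^{1-\nu}.\tag{15}$$

*The conditional variance of $S_Z$.* First, for every measurable $k\ge0$,

$$\int_{\{t\in D:\,|A-y|\le b\}}k(A)\,dt\lesssim\int_{\mathbb R}k(x)\,dx.\tag{16}$$

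To see this, divide $D$ into cubes of side $(\log\Lambda)^{-C}$. Since $\nabla A$ is Hölder continuous, on each cube meeting the region of integration some $|\partial_jA|$ is at least $c\sqrt b$ throughout. Change variables in that coordinate and sum over the cubes.

Given $A$, the function $Z(\Lambda\,\cdot)$ is a centred Gaussian element of $L^2(w\,du)$. For a unit vector $e$ of this space,

$$\langle Z(\Lambda\,\cdot),e\rangle=\int_Dq\,g_e(A)B\,dt,\qquad g_e(x)=\int i\Lambda u\,w(u)\overline{e(u)}e^{i\Lambda ux}\,du,$$

and $\int|g_e|^2\le C\Lambda$. By (6), Plancherel's theorem and (16), the conditional second moment of this inner product is $\lesssim\Lambda^{1-2\nu-d}=\Lambda^{-\alpha-1}$.

The covariance operator therefore has norm $\lesssim\Lambda^{-\alpha-1}$, and its trace is $\lesssim\Lambda^{-\alpha}$ by Lemma 5. The variance of the squared norm of a centred Gaussian element is at most twice the product of these two quantities. Thus

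$$\operatorname{Var}(S_Z\mid A)\lesssim\Lambda^{-2\alpha-1}.\tag{17}$$

*The sampling error.* When $\chi_y$ is good and $\|X\|_{C^{1+\gamma}}\le\log\Lambda$, the proof of (16) applies to $X$. So $\mu$ has density $\lesssim1$ on $[y-b,y+b]$. It follows that $J_2\lesssim\Lambda^{-1}$ and

$$J_1\lesssim\int_{\mathbb R}\Big|\int w(u)e^{i\Lambda ux}\overline{\Phi_y(\Lambda u)}\,du\Big|^2dx\le C\Lambda^{-1}S_y(\Lambda).$$

Since $S_y(\Lambda)\prec\Lambda^{-\alpha}$, (9) gives

$$V_y(\Lambda)-S_y(\Lambda)\prec\Lambda^{-\alpha-1/2}(1+\Lambda^\alpha/n).$$

Combine this with (14), (15) and (17), and take $\eta$ arbitrarily small. ∎

**Proof of Theorem 6.** By Lemma 3, $Y_1$ is almost surely a regular value. Hence $P(\chi_{y_1}\text{ is good})\to1$. By exchangeability, the proportion of $i$ for which $\chi_{y_i}$ is good tends to $1$ in probability.

For these $i$ we have $\Gamma_{y_i}\gtrsim1$, provided that $\|X\|_{C^1}\le\log\Lambda$. Indeed, $\chi_{y_i}(X)=1$ on the part of $D$ within distance $cb/\log\Lambda$ of $t_i$.

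By Theorem 2, $\tilde\Lambda=n^{1/\alpha+o_P(1)}$. Apply Theorem 5 to all powers of $2$ in $[n^{1/\alpha-\varepsilon},n^{1/\alpha+\varepsilon}]$ and all $y\in(b/2){\mathbb Z}$ with $|y|\le\log n$. This gives

$$\hat\nu_i-\nu=O_P(n^{-\theta/\alpha+C\varepsilon})$$

uniformly over the good windows. The median satisfies the same bound.

For Remark 3, note that the quantitative bounds used for $\hat\nu_a$ and $\hat\nu_c$ are uniform over Matérn models with $\nu$ near $\nu_0$. The only other input is that windows become good. If $\nu_n\to\nu_0$, the fields can be constructed from one white noise so as to converge in $C^1(D)$ in probability. Regular values are stable under this convergence, so the proof applies under $P_{\nu_n}$. ∎

**Proof of Theorem 7.** Write $\nu=\nu_0$, $\Lambda=n^\lambda$ and $\delta=2n^{-\kappa}$. Then $\delta\le\Lambda^{-d/2-\varepsilon}$ for some $\varepsilon>0$ and all large $n$. It suffices to show that the total variation distance between the laws of the data under $P_\nu$ and $P_{\nu+\delta}$ stays below a constant less than $1$ that does not depend on $\kappa$.

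As in the work of Gloter and Hoffmann [12] on noisy fractional Brownian motion, we treat low and high frequencies separately. Let $f_*$ equal $f_\nu$ on $\{\|\omega\|\le\Lambda\}$ and $f_{\nu+\delta}$ elsewhere.

*Low frequencies.* We compare $f_*$ with $f=f_{\nu+\delta}$ by a classical argument; cf. [13, 25]. Fix the sites, and let $\Sigma_*$ and $\Sigma$ be the two covariance matrices. Let $(\varphi_k)$ be an orthonormal basis of the span of the functions $e^{i\omega\cdot t_j}$ in $L^2(f\,d\omega)$.

Apply (2) to $e^{i\omega\cdot t}$ multiplied by a smooth cutoff that equals $1$ on $D$. This gives $\sum_k|\varphi_k(\omega)|^2\le C/f(\omega)$. With $m=f_*/f-1$, Bessel's inequality yields

$$\|\Sigma^{-1/2}\Sigma_*\Sigma^{-1/2}-I\|_F^2\le\sum_k\int m^2|\varphi_k|^2f\,d\omega\le C\int m^2\,d\omega\lesssim\delta^2\Lambda^d.$$

The right-hand side is at most $\Lambda^{-2\varepsilon}$. The Kullback–Leibler divergence therefore tends to $0$ uniformly in the sites, and it remains to compare $f_\nu$ with $f_*$.

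*High frequencies.* Construct fields $X$ and $X+\Delta$ with spectral densities $f_\nu$ and $f_*$ from the same white noise. The spectral density of $\Delta$ is at most $\delta^2\log^2(1+\|\omega\|^2)f_\nu(\omega)1\{\|\omega\|>\Lambda\}$. With probability tending to $1$,

$$\sup_D|\Delta|\lesssim\delta\Lambda^{-\nu},\qquad\sup_D\|\nabla\Delta\|\lesssim\delta\Lambda^{1-\nu}.\tag{18}$$

If $d=1$, we also arrange that $\Delta(0)=\Delta(1)=0$. The part of $X$ with frequencies $|\omega|\le1$ is independent of $\Delta$ and of the remainder of $X$. Its Cameron–Martin space contains smooth functions $e_0,e_1$ with $e_i(j)=1\{i=j\}$ for $i,j\in\{0,1\}$. Replacing $\Delta$ by $\Delta-\Delta(0)e_0-\Delta(1)e_1$ preserves (18). By the Cameron–Martin formula, it changes the law of $X+\Delta$ by $o(1)$ in total variation.

Let $\Omega=\{\min_D\partial_1X>0\}$. This event has positive probability, since $H$ contains a function equal to $t^{(1)}$ on $D$. Condition on $X$ and $\Delta$, and suppose that $\Omega$ and (18) hold. For large $n$, both fields are increasing in the first coordinate. If $d=1$, the order of the sites is then the order of the values under both models.

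Reveal also the last $d-1$ coordinates $t'$ of each site. Let $g(\cdot,t')$ and $\tilde g(\cdot,t')$ be the inverses of the two fields in the first coordinate. The two densities of $(Y,t')$ are $\partial_1g$ and $\partial_1\tilde g$. Both are bounded above and below on their supports, with constants depending on $X$.

On the intersection of the supports, for any $0<\gamma<\min(\nu-1,1)$,

$$|g-\tilde g|\lesssim\delta\Lambda^{-\nu},\qquad|\partial_1g-\partial_1\tilde g|\lesssim\delta\Lambda^{1-\nu}+(\delta\Lambda^{-\nu})^\gamma.$$

The supports coincide if $d=1$. Otherwise their symmetric difference has measure $\lesssim\delta\Lambda^{-\nu}$. Given $(Y,t')$, the two laws of $W$ are normal with covariance $s_n^2I$, their means differ by $|g-\tilde g|$, and $s_n\ge1/\Lambda$. The squared Hellinger distance for one observation is therefore

$$\lesssim\delta^2\Lambda^{2-2\nu}+(\delta\Lambda^{-\nu})^{2\gamma}+1\{d\ge2\}\,\delta\Lambda^{-\nu}.\tag{19}$$

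If $d=1$, then $n=\Lambda^{2\nu-1}$, and $\nu>3/2$ allows us to choose $\gamma>(2\nu-1)/(2\nu+1)$. If $d\ge2$, then $n=\Lambda^{\nu+d/2}$, and we choose $\gamma>1/2$. In both cases, $n$ times (19) is bounded by a negative power of $\Lambda$.

The observations are conditionally independent, so on $\Omega$ the conditional total variation distance tends to $0$ in probability. The unconditional distance is at most $1-P(\Omega)+o(1)$. The theorem follows with $c_0=P(\Omega)/2$. ∎
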